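# Tricritical universality in a two-dimensional spin fluid with long but finite interaction range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytical methods are used to compare the tricritical region of a 2d hard-disc spin fluid with that of the 2d Blume-Capel model, when both have a smooth, positive-definite coupling of large range $R$. The scaling fields are found explicitly. The singular parts of the two pressures, which vary on the scale $R^{-6}$, are proved to agree to $O(R^{-8+\theta})$ for any $\theta>0$, up to and including the thermodynamic limit. The joint distributions of the three scaling operators are proved to coincide as $R\to\infty$, for system sizes from the Ginzburg length $R^3$ up to $R^{4-\theta}$. The weakest operator is Gaussian and independent of the other two. The one hypothesis concerns the pure hard-disc equation of state, and is checked against the virial series.

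## I. Introduction

Most of what is known about 2d tricritical points comes from lattice models, above all the Blume-Capel model. Its tricritical parameters and exponents have been measured with increasing precision [1–3], and the existence of both first order and continuous transitions has been proved [4]. For off-lattice systems, the principal evidence for universality is the simulation study of Wilding and Nielaba [5]. They found that the scaling operator distributions of a spin fluid of a few hundred particles match those of the Blume-Capel model. In this paper we derive such a correspondence, with controlled errors, for interactions of long but finite range.

The fluid consists of hard discs of unit diameter carrying spins $s_i=\pm1$. A pair at separation $x$ has energy $-J(x)s_is_k$, where

$$J(x)/k_BT=KR^{-2}j(x/R).\tag{1.1}$$

The function $j\ge0$ is smooth, isotropic and compactly supported, with $\int j=1$, $\int|x|^2j=4$ and Fourier transform $\hat j\geq0$. The Blume-Capel model is obtained by placing the particles instead on distinct sites of the unit square lattice.

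In both models one expects a critical line that ends at a tricritical point and continues as a first order line. Mean-field theory describes this point only on scales below a Ginzburg length $\xi\propto R^3$. A test of non-classical universality must therefore reach system sizes $L\gg\xi$.

The closest earlier result is that of Shen and Weber [6]. They proved that the dynamics of the long-range Blume-Capel model converges to the $\Phi^6_2$ equation, at fixed $L/\xi$ and over finite times. Equilibrium limits are known for the ordinary critical point of the long-range Ising model [7,8], and $P(\Phi)_2$ measures have been derived from Bose gases [9]. For classical spin fluids the mean-field limit is long established [10,11]. Here we treat the equilibrium fluctuations of an off-lattice hard-core system, and obtain an error bound that is uniform in $L$. This allows $L/\xi$ to diverge as a power of $R$.

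Three limitations should be stated. The square well of range $1.5$ simulated in [5] is not covered. We prove that the two models have the same scaling behaviour, but do not compute the tricritical fixed point or prove that it exists. Finally, we need the mean-field theory of the fluid to have a tricritical point. We prove the corresponding statement for the lattice model, but for discs we rely on the accepted virial equation of state.

Section II defines the scaling fields and operators and states two theorems. Section III proves them and examines the mean-field hypothesis. Section IV contains our conclusions.

## II. Background

We work in the grand canonical ensemble on a torus of side $L$, with

$$\mathcal Z_L=\sum_N\frac1{2^NN!}\sum_{\{s\}}\int d^Nx\;e^{KQ+\mu N+HM},\qquad Q=\frac1{2R^2}\sum_{i,k}j\Big(\frac{x_i-x_k}R\Big)s_is_k.\tag{2.1}$$

Here $M=\sum s_i$, and the integral is over non-overlapping configurations (a sum, on the lattice). The factor $2^{-N}$ and the terms $i=k$ merely shift the reduced chemical potential $\mu$.

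The *reference system* is the spinless hard-disc fluid or lattice gas. We write $\Xi[z]$ for its partition function in an activity field $z(x)$, and $p(\mu)$ for its reduced pressure at activity $e^\mu$. In a uniform magnetic field $\phi$, uncoupled spins raise this pressure by

$$P(\phi)=p(\mu+\ln\cosh\phi)-p(\mu)=\tfrac12p'\phi^2-u_4\phi^4-u_6\phi^6+O(\phi^8),\tag{2.2}$$

where $u_4=p'/12-p''/8$ and $u_6=-p'/45+p''/24-p'''/48$. Our hypothesis is that mean-field theory has a non-degenerate tricritical point.

**Condition (T).** *At some $\mu_0$, with $\rho_0=p'(\mu_0)$, one has $u_4=0$, $u_6>0$, and $P(\phi)<\rho_0\phi^2/2$ for all $\phi\ne0$. For discs, $\pi e^{\mu_0}<1$.*

It follows that $p''=2\rho_0/3$ and $u_4'=\rho_0/45+6u_6>0$ at $\mu_0$. We define

$$\xi=R^3\sqrt{\rho_0^3/u_6(\mu_0)},\qquad \epsilon=R/\xi,\qquad\ell=L/\xi,\qquad c=\frac1{2\pi}\ln\frac1\epsilon,\qquad \kappa=\frac{\sqrt K}R.$$

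The three scaling fields are

$$\begin{aligned}h&=H/(\kappa\epsilon^2),\\ g&=K^2u_4(\mu)/(R\epsilon)^2+15c,\\ \lambda&=\frac{1-Kp'(\mu)}{2\epsilon^2}-\frac12+b\gamma+6cg-45c^2.\end{aligned}\tag{2.3}$$

The constants $b$ and $\gamma$ account for the short-range structure of the fluid:

$$b=\frac{\rho_0\chi_2}{8u_6(\mu_0)},\qquad\chi_2=\rho_0^2\int|x|^2[g_2(x)-1]\,d^2x,\qquad\gamma=\int\frac{q^2\hat j(q)}{1-\hat j(q)}\frac{d^2q}{(2\pi)^2}.$$

Here $g_2$ is the hard-disc pair distribution function at $\mu_0$. On the lattice $b=0$.

For fixed $A$, the *tricritical window* is the set of parameters near $(K,\mu)=(1/\rho_0,\mu_0)$ for which $|h|\le A$, $|g|\le Ac$ and $|\lambda|\le Ac^2$. Since $u_4'>0$, all such values are attained, and both $\mu-\mu_0$ and $K\rho_0-1$ are $O(\epsilon c)$.

The scaling operators are

$$\mathcal M=\kappa\epsilon^2M,\qquad\mathcal D=3\epsilon^2\,[N-L^2p'(\mu)],\qquad\mathcal E=\frac{N-\frac23KQ-L^2p'(\mu)}{L\sqrt{2\rho_0/3}}.\tag{2.4}$$

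Both models will be compared with a field $X$ on the torus of side $\ell$. Let $\langle\cdot\rangle_G$ be the centred Gaussian average with covariance

$$\hat G(k)=\frac{\hat j(\epsilon k)}{\hat j(\epsilon k)+\epsilon^{-2}[1-\hat j(\epsilon k)]},\qquad k\in(2\pi/\ell)\mathbb Z^2,$$

and set

$$\mathcal P(X)=X^6+(g-15c)X^4+(\lambda-6cg+45c^2)X^2-hX,\qquad e^{-F}=\big\langle e^{-\int\mathcal P(X)}\big\rangle_G.\tag{2.5}$$

We write $\langle\cdot\rangle_{\mathcal P}$ for the corresponding normalised average, and put $\Omega=\prod_k[1-(1-\epsilon^2)\hat j(\epsilon k)]^{-1/2}$. These objects contain no information about the reference system, and $\Omega$ is independent of the fields.

Fix $0<\theta<1/2$. Constants $C$ never depend on $R$, on $L$ or on the position in the window. Both theorems assume (T) and apply to either model.

**Theorem 1.** *For all sufficiently large $R$, all $\ell\ge1$ and all fields in the window,*

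$$\big|\ln\mathcal Z_L-L^2p(\mu)-\ln\Omega+F\big|\le C\epsilon^{1-\theta}\ell^2.\tag{2.6}$$

**Theorem 2.** *Let $R\to\infty$ with $1\le\ell\le\epsilon^{-1/2+\theta}$ and the fields in the window.*

*(a) Uniformly for bounded real $\alpha_i$,*

$$\ln\big\langle e^{\alpha_1\mathcal M+\alpha_2\mathcal D+\alpha_3\mathcal E}\big\rangle=\ln\big\langle e^{\alpha_1\int X+\alpha_2\int X^2}\big\rangle_{\mathcal P}+\tfrac12\alpha_3^2+o(1).$$

*(b) Let $f_1$ be bounded and continuous, with average $\bar f_1$ over a standard normal variable. Uniformly over functions $f$ with $|f|\le1$ and Lipschitz constant at most one,*

$$\langle f(\mathcal M,\mathcal D)f_1(\mathcal E)\rangle=\big\langle f({\textstyle\int} X,{\textstyle\int} X^2)\big\rangle_{\mathcal P}\,\bar f_1+o(1).$$

To compare the two models, choose their ranges, sizes and fields so that $\epsilon,\ell,h,\lambda,g$ are equal. Dividing (2.6) by $\ell^2$ shows that their singular free energies per area $\xi^2$ agree to $O(\epsilon^{1-\theta})$, even when $\ell\to\infty$ first.

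The class of functions in (b) is preserved by centring and by division by scale factors larger than one. Hence, *if the rescaled operator distribution converges for one model, it converges for the other, with the same scale factors and the same limit.* In finite-size scaling these factors are $\ell^{y_1}$ and $\ell^{y_2}$, so the exponents are shared as well. Part (a) likewise transfers convergence of generating functions, and thus of cumulant ratios.

At fixed $\ell$ the limit does exist. Up to a constant, $\mathcal P$ is the Wick polynomial $:\!X^6\!:+g:\!X^4\!:+\lambda:\!X^2\!:-hX$, so the standard construction [12] gives the $\Phi^6_2$ measure.

## III. Results

### A. Analytical aspects

The Hubbard-Stratonovich identity expresses $e^{KQ}$ as the average of $\exp\sum s_i\phi(x_i)$ over a Gaussian field of covariance $KR^{-2}j(x/R)$. We put $\phi(x)=\kappa X(x/\xi)$, sum over the spins, and absorb $H$ by a shift of $\phi$. Moving the factor $\exp[\frac12(\epsilon^{-2}-1)\int X^2]$ into the Gaussian measure gives the exact formula

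$$\mathcal Z_L=\Xi[e^\mu]\,\Omega\,e^{-\epsilon^2\ell^2h^2/2}\langle e^{-V}\rangle_G,\qquad V=\int\big[\tfrac12(\epsilon^{-2}-1)X^2-hX\big]-W,\tag{3.1}$$

with $W=\ln\Xi[e^\mu\cosh\phi]-\ln\Xi[e^\mu]$. Integrals with no measure shown are over the torus of side $\ell$. We shall often use

$$\kappa^2\asymp R^{-2}\asymp\epsilon,\qquad\xi^2\kappa^2=K\epsilon^{-2},\qquad\xi^2\kappa^6u_6(\mu)=1+O(\epsilon c).$$

To separate small from large fields, let $t=\epsilon^{-\theta/9}$ and

$$Y(y)=\sup_{y'}e^{-|y-y'|/\epsilon}\sum_{n=1}^6|(\epsilon\nabla)^nX(y')|,\qquad S=\{y:|X|\le t,\ Y\le t\}.$$

Also put $\Theta=\min(X^6,\epsilon^{-2}X^2)$ and $r_0=C\epsilon t^8+C\epsilon^{-1}Y^2\mathbf 1_{Y>t}$. The essential property of the reference system is the following, proved in sections III B and III C.

**Lemma 1.** *For each $\eta>0$, the constant in $r_0$ can be chosen so that, for large $R$ and every smooth $X$,*

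$$\int\big[\xi^2P(\kappa X)\mathbf 1_{|X|\le t}-r\big]\le W+b\int_SX^2|\epsilon\nabla X|^2\le\int\big[\xi^2P(\kappa X)+r\big],$$

*where $r=r_0+\eta\Theta\mathbf 1_{|X|>t}$.*

Consider the local potential $\mathcal U=\frac12(\epsilon^{-2}-1)X^2-hX-\xi^2P(\kappa X)$. Equations (2.2) and (2.3) give

$$\mathcal U=\mathcal P-b\gamma X^2+O(\epsilon t^8)\quad(|X|\le t),\qquad\mathcal U\ge\Theta/C\quad(|X|>t).\tag{3.2}$$

For the second bound, note that $\frac12p'\phi^2-P\ge u_4\phi^4+\phi^6/C$ at small $\phi$. Away from $\phi=0$ the same quantity exceeds $\phi^2/C$. This follows from (T), because the density is bounded, so that $p$ is Lipschitz and $P$ grows at most linearly. The quartic term and the remaining terms $O(c^2X^2+|X|)$ are $o(\Theta)$ for $|X|>t$.

Let $\tilde{\mathcal P}$ equal $\mathcal P$ for $|X|\le\sqrt t$ and continue along its tangents outside this interval. Since $\mathcal P$ is convex for $|X|\ge C\sqrt c$, we have $-Cc^3\le\tilde{\mathcal P}\le\mathcal P$. For $|X|>t$ we have $0\le\tilde{\mathcal P}\le Ct^{5/2}|X|$, whereas $\Theta\ge t^5|X|$. Put

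$$\tilde V=\int\tilde{\mathcal P},\qquad\mathcal J=\int_SX^2\big(|\epsilon\nabla X|^2-\gamma\big),$$

and let $a_t$ be the area of $\{|X|>t\}$. Lemma 1 with small $\eta$, together with (3.2), then yields

$$t^5a_t-\int r_0\le V-\tilde V-b\mathcal J\le\int r_0+C\epsilon^{-2}\int X^6\mathbf 1_{|X|>\sqrt t}.\tag{3.3}$$

We average (3.3) with the help of two further lemmas. The first is in the spirit of the variational method of [13].

**Lemma 2.** *If a law $\nu$ for $X$ has finite relative entropy $I$ with respect to the Gaussian measure, then*

$$\big\langle{\textstyle\int} r_0\big\rangle_\nu\le C\epsilon t^8(\ell^2+I),\qquad|\langle\mathcal J\rangle_\nu|\le C\epsilon t^8(\ell^2+I)+Ct^4\langle a_t\rangle_\nu.$$

*Proof.* Talagrand's transport inequality [14] provides a coupling $X=Z+v$ in which $Z$ has the Gaussian law and $\langle\|v\|_*^2\rangle\le2I$. Here $\|v\|_*^2=\langle v,G^{-1}v\rangle$. Since $1-\hat j(q)\ge\min(q^2,1)/C$, we have for every $n$

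$$\hat G(k)\le C_n(1+k^2)^{-1}(1+\epsilon^2k^2)^{-n}.\tag{3.4}$$

Thus $\|v\|_{H^1}\le C\|v\|_*$ and $\langle Z^2\rangle\le Cc$. Sobolev's inequality on the scale $\epsilon$ gives

$$Y(y)^2\le C\epsilon^{-2}\int e^{-2|y-y'|/\epsilon}\sum_{n=1}^8|(\epsilon\nabla)^nX(y')|^2\,d^2y'.$$

By (3.4), therefore, $\int Y[v]^2\le C\epsilon^2\|v\|_*^2$, and every moment of $Y[Z]$ is bounded. Events on which $|Z(y)|$ or $Y[Z](y)$ exceeds $t/2$ thus contribute less than any power of $\epsilon$. Since $Y^2\mathbf 1_{Y>t}\le4Y[Z]^2\mathbf 1_{Y[Z]>t/2}+4Y[v]^2$, we obtain

$$\big\langle{\textstyle\int} Y^2\mathbf 1_{Y>t}\big\rangle\le C\epsilon^2(\ell^2+I).\tag{3.5}$$

This proves the first claim.

Now let $\zeta=|\epsilon\nabla Z|^2-\langle|\epsilon\nabla Z|^2\rangle$. The subtracted mean differs from a Riemann sum for $\gamma$, of mesh $2\pi\epsilon/\ell$, by $O(\epsilon^2G(0))$. It therefore equals $\gamma+O(\epsilon)$. On $S$, the quantities $|\epsilon\nabla X|^2$ and $|\epsilon\nabla Z|^2$ differ by at most $|\epsilon\nabla v|(2t+|\epsilon\nabla v|)$. Hence $\mathcal J$ can be replaced by $\int_SX^2\zeta$, with mean error $C\epsilon t^3(\ell^2+I)$.

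Let $\bar v$ be $v$ truncated at $\pm2t$. Where $|Z|\le t$ and $|\epsilon\nabla Z|\le t$, the function $(Z+\bar v)^2\zeta$ equals $X^2\zeta$ on $S$ and is $O(t^4)$ off $S$. The area of $S^c$ is controlled by $a_t$ and (3.5). It remains to estimate

$$\int(Z^2+2\bar vZ+\bar v^2)\,\zeta.$$

The first term has mean zero, since $Z(y)$ and $\nabla Z(y)$ are independent. For the others we use $\|\bar v\|_{H^1}+\|\bar v^2\|_{H^1}\le Ct\|v\|_*$ and bound $\zeta$ and $Z\zeta$ in $H^{-1}$.

By Wick's theorem, the covariance $\Gamma$ of either $\zeta$ or $Z\zeta$ obeys

$$|\Gamma|\le C(1+|G|)\,|(\epsilon\nabla)^2G|^2+C|\epsilon\nabla G|^2\,|(\epsilon\nabla)^2G|.$$

Then (3.4) and Parseval's identity give $\|\Gamma\|_\infty\le Cc$ and $\|\Gamma\|_1\le C\epsilon^2c$. The kernel of $(1-\Delta)^{-1}$ is at most $C(1+\ln_+|y|^{-1})$. Splitting its integral against $\Gamma$ at $|y|=\epsilon$ shows that both mean square $H^{-1}$ norms are at most $C\epsilon^2c^2\ell^2$. By the Cauchy-Schwarz inequality the two terms contribute at most $C\epsilon ct\ell\sqrt I$. ∎

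**Lemma 3.** *Let $\tilde\nu$ be the Gaussian law reweighted by $e^{-\tilde V}$. Then $\langle|X(y)|^n\rangle_{\tilde\nu}\le C_nc^{5n/2}$ for all $n\geq1$, uniformly in $\ell$.*

*Proof.* Put $j_\epsilon=\epsilon^{-2}j(\cdot/\epsilon)$, and consider

$$dX=\big\{-\epsilon^{-2}X+j_\epsilon*[(\epsilon^{-2}-1)X-\tilde{\mathcal P}'(X)]\big\}d\tau+\sqrt2\,d\mathsf w,$$

where $\mathsf w$ is a Wiener process of spatial covariance $j_\epsilon$. This is the Langevin equation for $\tilde\nu$ with mobility $j_\epsilon$. Its drift is globally Lipschitz, and it preserves $\tilde\nu$.

Start $X$ from $\tilde\nu$. Following [15], subtract the stationary solution $Z$ of the equation with $\tilde{\mathcal P}=0$ and the same noise. The difference $v=X-Z$ obeys

$$\partial_\tau v=-\epsilon^{-2}v+j_\epsilon*[(\epsilon^{-2}-1)v-\tilde{\mathcal P}'(Z+v)].$$

Write $\tilde{\mathcal P}'=\mathcal A+\mathcal B$, with $\mathcal A(x)=\int_0^x(\tilde{\mathcal P}'')_+$. Then $|\mathcal B|\le Cc^{5/2}$, and $\mathcal A$ is non-decreasing with slope at most $Ct^2<\epsilon^{-2}-1$. Consequently $(\epsilon^{-2}-1)v-[\mathcal A(Z+v)-\mathcal A(Z)]$ lies between $0$ and $(\epsilon^{-2}-1)v$. The bracket convolved with $j_\epsilon$ is therefore bounded in modulus by

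$$(\epsilon^{-2}-1)|v|+C(|Z|^5+c^{5/2}).$$

Let $m_n(\tau)=\sup_y\langle|v(\tau,y)|^n\rangle^{1/n}$. It is finite at $\tau=0$, because $\tilde\nu$ has a bounded density. Since $j_\epsilon$ is a probability density, the formulae of Duhamel and Gronwall give $m_n(\tau)\le e^{-\tau}m_n(0)+C_nc^{5/2}$. Now let $\tau\to\infty$. ∎

*Proof of Theorem 1.* We use the Gibbs variational principle

$$F_V\equiv-\ln\langle e^{-V}\rangle_G=\inf_\nu\,[I(\nu)+\langle V\rangle_\nu].$$

Let $\tilde F$ be the same quantity for $\tilde V$, and put $\epsilon_1=C\epsilon t^8$. Jensen's inequality and $\tilde V\ge-Cc^3\ell^2$ show that $|\tilde F|$ and $I(\tilde\nu)$ are at most $Cc^3\ell^2$.

For any $\nu$, Lemma 2 and the left side of (3.3) give $\langle V-\tilde V\rangle_\nu\ge-\epsilon_1(\ell^2+I)$, since $t^5\gg t^4$. Hence

$$I+\langle V\rangle_\nu\ge(1-\epsilon_1)[I+\langle\tilde V\rangle_\nu]+\epsilon_1\langle\tilde V\rangle_\nu-\epsilon_1\ell^2\ge\tilde F-C\epsilon_1c^3\ell^2.$$

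For $\nu=\tilde\nu$, Lemma 3 makes the large-field terms smaller than $\ell^2$ times any power of $\epsilon$. The right side of (3.3) then gives

$$\tilde F-C\epsilon_1c^3\ell^2\le F_V\le I(\tilde\nu)+\langle V\rangle_{\tilde\nu}\le\tilde F+C\epsilon_1c^3\ell^2.\tag{3.6}$$

The same chain holds with $\int\mathcal P$ in place of $V$, because $0\le\mathcal P-\tilde{\mathcal P}\le CX^6\mathbf 1_{|X|>\sqrt t}$. Finally $\epsilon_1c^3\le C\epsilon^{1-\theta}$, and $L^{-2}\ln\Xi[e^\mu]$ equals $p(\mu)$ up to an error exponentially small in $L$ (section III C). Equation (3.1) now gives (2.6). ∎

The difference of the two middle terms of (3.6) is the relative entropy of $\tilde\nu$ with respect to the true law $\nu_V\propto e^{-V}$ of the field. Pinsker's inequality, applied for both $V$ and $\int\mathcal P$, therefore gives the total variation bound

$$\|\nu_V-\nu_{\mathcal P}\|_{\rm TV}\le C(\epsilon^{1-\theta}\ell^2)^{1/2}.\tag{3.7}$$

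### B. The 2d Blume-Capel model

We first prove Lemma 1 on the lattice. Write $\omega=\kappa Y$ and $m=\min(|\phi|,1)$. The definition of $Y$ implies

$$|\nabla^n\phi(x')|\le R^{-n}e^{|x-x'|/R}\omega(x),\qquad1\le n\le6.\tag{3.8}$$

Here $P=\ln[(1+e^\mu\cosh\phi)/(1+e^\mu)]\ge0$, and $W$ is the sum of $P(\phi)$ over the sites. The first six derivatives of $P$ are bounded, and $|P'|\le Cm$.

Choose a bounded, compactly supported function $\chi$ whose lattice translates sum to one and whose moments of orders 1 to 5 vanish. It can be obtained by convolving the indicator of the unit cell with a function having suitably prescribed moments. Then

$$\int P(\phi)\,d^2x-W=\sum_{x'\in\mathbb Z^2/L\mathbb Z^2}\int\chi(x-x')\,[P(\phi(x))-P(\phi(x'))]\,d^2x.$$

Taylor's theorem to first or to sixth order bounds the error per unit area by

$$C\min\big\{\omega/R,\ R^{-6}(m\omega+\omega^2+\omega^6)\big\}.$$

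This is at most $CR^{-6}(\phi^2+\omega^2)$ for $\omega\le1$, and at most $C\omega^2/R^2$ for $\omega>1$. On multiplication by $\xi^2$ these become $C\epsilon(X^2+Y^2)$ and $C\epsilon^{-1}Y^2\mathbf 1_{Y>t}$. Both are bounded by $r$, which proves Lemma 1 with $b=0$.

### C. The spin fluid model

For discs $W$ is non-local, and large fields may drive the system to densities at which no expansion is available. We treat moderate activities first.

Let $q_z(x)=\delta\ln\Xi/\delta z(x)$ be the probability that a disc can be inserted at $x$, and put $w=-\ln q$. Growing a cavity about $x$ gives the identity of Michelen and Perkins [16],

$$w(z,x)=\int_{|x'-x|<1}z(x')\,e^{-w(z_{x,x'},\,x')}\,d^2x'.\tag{3.9}$$

Here $z_{x,x'}$ is $z$ set to zero at points closer to $x$ than $x'$ is.

By (T), we can fix $\vartheta<1$ and $0<\delta\le1/2$ such that $\pi e^{\mu+2\delta}\le\vartheta$ in the window. Iterate (3.9) from $w_0=0$, allowing complex $z$ with $\pi|z|\le\vartheta$ and $|\arg z|\le1/2$. By induction $|w_n|\le\vartheta$ and $\operatorname{Re}w_n\ge0$, since the phase of the integrand is at most $3/2<\pi/2$. The map $w\mapsto e^{-w}$ has Lipschitz constant one in the right half plane, so the iteration contracts by a factor $\vartheta$. Thus

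$$q_z(x)=1+\sum_{n\ge1}q^{(n)},\qquad q^{(n)}=e^{-w_n}-e^{-w_{n-1}},\qquad|q^{(n)}|\le\vartheta^n.\tag{3.10}$$

Each $q^{(n)}$ is analytic in $z$ and depends only on its values within distance $n$ of $x$. In particular $p$ is analytic near $\mu_0$. Moreover, the torus can be replaced by the plane with errors $O(\vartheta^{L/3})$ per unit area, which we omit from now on.

Take $z=e^{\mu+\psi}$ with $0\le\psi\le\delta$, and expand each $q^{(n)}$ about the uniform field $\psi(x)$. By Cauchy's estimate, the linear term is $O(\vartheta^nd_n)$ and the remainder is $O(\vartheta^nd_n^2)$, where $d_n$ is the oscillation of $\psi$ within distance $n$. Rotational invariance makes the linear term vanish on the odd Taylor terms of $\psi$. With the norm $\|\psi\|_x=\sup_{x'}\vartheta^{|x-x'|/4}|\psi(x')|$, the local density $\rho_\psi=zq_z$ is therefore

$$\rho_\psi(x)=p'(\mu+\psi)+\tfrac14\chi_2(\mu+\psi)\,\Delta\psi+O\big(\|\nabla^4\psi\|_x+\|\nabla\psi\|_x^2\big).\tag{3.11}$$

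The coefficient $\chi_2(\cdot)$ is the second moment of the density response. It is analytic, and equals the constant $\chi_2$ at $\mu_0$. Stopping the Taylor expansion earlier gives also $\rho_\psi=p'(\mu+\psi)+O(\|\nabla^2\psi\|_x+\|\nabla\psi\|_x^2)$.

Now let $\psi$ be a fixed smooth function of $\phi$, with bounded derivatives. We require it to equal $\ln\cosh\phi$ for $|\phi|\le\delta$, and to lie between $0$ and $\min(\ln\cosh\phi,\delta)$ everywhere. Define $W_0$ and $P_0$ by replacing $\ln\cosh\phi$ with $\psi$ in $W$ and $P$. Then

$$W_0=\int_0^1d\sigma\int\psi\,\rho_{\sigma\psi}\,d^2x=\int(P_0+e)\,d^2x.$$

We insert (3.11) and integrate $\frac18\chi_2(\mu)\psi\Delta\psi$ by parts. The resulting density $e$ satisfies both

$$e=-\tfrac18\chi_2(\mu)|\nabla\psi|^2+O\big(\psi^2|\Delta\psi|+\psi\|\nabla^4\psi\|_x+\psi\|\nabla\psi\|_x^2\big)$$

and

$$|e|\le C\big(\psi\|\nabla^2\psi\|_x+\psi\|\nabla\psi\|_x^2+|\nabla\psi|^2\big).$$

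On $S$, (3.8) gives $\psi\le(\kappa t)^2$ and $\|\nabla^n\psi\|_x\le C(\kappa t)^2R^{-n}$ for $n\le4$. The first estimate becomes

$$\xi^2e=-bX^2|\epsilon\nabla X|^2+O(\epsilon t^6).$$

Off $S$, the second gives $|e|\le CR^{-2}m^2(m+\omega)\omega$. With $\bar X=m/\kappa$, this reads $\xi^2|e|\le C\bar X^2\max(\bar X,Y)^2$, where the maximum exceeds $t$. If the maximum is $\bar X$, the bound is at most $Ct^{-2}\Theta$. If it is $Y$, the bound is at most $C\epsilon^{-1}Y^2$. Both are admissible in $r$. Since $W\ge W_0$ and $P_0\ge P\mathbf 1_{|X|\le t}$, the lower bound of Lemma 1 follows.

For the upper bound, tile the torus with squares $\Box$ of side $d\in[d_0,2d_0]$, where $d_0$ is a large constant. Let $B$ be the union of the squares on which $|\phi|$ somewhere exceeds $\delta$. Outside $B$ the activities $z=e^\mu\cosh\phi$ and $z_0=e^{\mu+\psi}$ coincide. Discarding the exclusion across the sides of these squares gives

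$$\ln\Xi[z]\le\ln\Xi[z_0\mathbf 1_{B^c}]+\sum_{\Box\subset B}(d+1)^2\,p\big(\mu+\max_\Box\ln\cosh\phi\big).$$

We have used $\ln\Xi[e^{\mu'}\mathbf 1_\Box]\le(d+1)^2p(\mu')$. This holds at every activity, because copies of $\Box$ separated by unit corridors do not interact.

In the opposite direction, lower $z_0$ to its minimum on each square of $B$, and then switch these activities on from zero. By (3.10), the insertion probability in a square differs from its uniform value by $O(\vartheta^{{\rm dist}(x,\partial\Box)})$. Hence

$$\ln\Xi[z_0]\ge\ln\Xi[z_0\mathbf 1_{B^c}]+\sum_{\Box\subset B}\big[d^2p\big(\mu+\min_\Box\psi\big)-Cd\big].$$

The function $p$ is Lipschitz, and the oscillation of $\phi$ on a square is at most $Cd\omega/R$. Subtraction therefore gives

$$W-W_0\le\int_B\big[P-P_0+Cd\omega/R+C(1+|\phi|)/d\big]\,d^2x.\tag{3.12}$$

Given $\eta'>0$, take $d_0$ large and then $\eta_1$ small. At points of $B$ where $d\omega/R\le\eta_1$, we have $|\phi|>\delta/2$, and the last two terms of (3.12) total at most $\eta'\phi^2$. At the other points $Y>t$, and they total at most $\eta'\phi^2\mathbf 1_{|\phi|>\delta/2}+C\omega^2/R^2$. On multiplication by $\xi^2$, both bounds are admissible in $r$ if $\eta'$ is small enough. Lemma 1, and with it Theorem 1, is now proved. ∎

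### D. The scaling operator distributions

We turn to Theorem 2. The free energy $F$ is concave in the coefficients of $X$, $X^2$ and $X^4$, and $|F|\le Cc^3\ell^2$ in an enlarged window. It is therefore Lipschitz in these coefficients, with constant $Cc^3\ell^2$.

The generating function in (a) is a ratio of partition functions, apart from the factor due to the centring in (2.4). The shifts are

$$\delta H=\kappa\epsilon^2\alpha_1,\qquad\delta\mu=3\epsilon^2\alpha_2+\mu_3,\qquad\delta K=-\tfrac23K\mu_3,$$

where $\mu_3=\alpha_3/(L\sqrt{2\rho_0/3})=O(\epsilon^{3/2}/\ell)$. Since $p''-\frac23p'=O(\epsilon c)$, the terms linear in $\mu_3$ cancel in $Kp'$ up to $O(\epsilon c\mu_3)$. By (2.3), $\mathcal P$ therefore changes by $-\alpha_1X-\alpha_2X^2$, with errors $O(\epsilon^{1/2}c/\ell)$ in its coefficients. These errors alter $F$ by $O(\epsilon^{1/2}c^4\ell)=o(1)$. The regular part contributes

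$$L^2[p(\mu+\delta\mu)-p(\mu)-p'(\mu)\delta\mu]=\tfrac12\alpha_3^2+O(\epsilon^{1/2}\ell).$$

Since the error in (2.6) is also $o(1)$, part (a) follows.

For (b), consider the joint law of the particles and of $X$. Given the particles, $\int X$ is Gaussian with mean $\mathcal M+\epsilon^2\ell^2h$ and variance $\epsilon^2\ell^2$. Thus $\mathcal M-\int X\to0$ in probability.

Next, $\langle e^{\pm(\mathcal D-\int X^2)}\rangle$ is obtained by shifting $\mu$ by $\pm3\epsilon^2$ and adding $\pm\int X^2$ to $V$. The addition merely moves $\lambda$ in the proof of Theorem 1. The two changes cancel in $\mathcal P$ up to $O(\epsilon c)$, so both averages tend to one. Hence $\mathcal D-\int X^2\to0$ in mean square. Together with (3.7), this proves (b) for $f_1=1$.

Finally, weighting by $e^{\alpha_3\mathcal E}$ produces the Gibbs measure at the shifted parameters, to which the case just proved applies. The shift changes the definitions of $\mathcal M$ and $\mathcal D$ by $O(\epsilon^{1/2}\ell)$. It changes $\nu_{\mathcal P}$ by a relative entropy $O(\epsilon^{1/2}c^4\ell)$, by the Lipschitz bound on $F$. Using (a), we obtain

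$$\langle f(\mathcal M,\mathcal D)\,e^{\alpha_3\mathcal E}\rangle=e^{\alpha_3^2/2}\big\langle f({\textstyle\int} X,{\textstyle\int} X^2)\big\rangle_{\mathcal P}+o(1),$$

uniformly in $f$. For any sequence of functions $f$, the law of $\mathcal E$ reweighted by $2+f$ thus has a generating function tending to $e^{\alpha_3^2/2}$. The continuity theorem for moment generating functions [17] completes the proof. ∎

### E. Mean-field calculations

It remains to examine (T). Define $\rho_0$ by $\rho\,d\mu/d\rho=3/2$, which is the condition $u_4=0$. Write the virial series of the reference system as

$$\rho\frac{d\mu}{d\rho}=1+\sum_{n\ge1}\beta_n\Big(\frac\rho{\rho_0}\Big)^n,\qquad\sum\beta_n=\tfrac12,\qquad\varsigma=\sum(n-1)\beta_n.$$

Differentiation gives $p'''=\frac8{27}\rho_0(1-\varsigma)$, so that $u_6=\rho_0(10\varsigma-1)/1620$. We show that $\beta_n\ge0$ and $\varsigma\ge1/8$ also secure the global inequality in (T), wherever the series represents the isotherm.

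For $\phi>0$ put $\varrho=\phi\coth\phi$. The derivative of $\rho_0\phi^2/2-P$ is $\tanh\phi\,[\rho_0\varrho-p'(\mu_0+\ln\cosh\phi)]$. It is positive if $\mu(\rho_0\varrho)-\mu_0>\ln\cosh\phi$, that is, if

$$\int_1^\varrho\sum\beta_nx^{n-1}\,dx>\ln\frac{\sinh\phi}\phi.\tag{3.13}$$

The $\varrho$-derivative of the left side is at least $(\varrho+3)/8$. That of the right side is $(\varrho-1)/(T+\varrho-\varrho^2)$, where $T=\phi^2$. It therefore suffices that

$$T>T_0\equiv\varrho^2-\varrho+8(\varrho-1)/(\varrho+3).$$

With $x=\varrho-1$, we have $T=3x+\frac35x^2+\dots$ and $T_0=3x+\frac12x^2+\dots$, so this holds for small $x$. Moreover $dT/d\varrho=2T/(T+\varrho-\varrho^2)$. At a first point of equality we would thus have

$$\frac{d(T-T_0)}{d\varrho}=\frac{x^4+5x^3+16x}{4(x+4)^2}>0,$$

which is impossible. This proves (3.13). If $\rho_0\varrho$ reaches the close-packing density, the derivative above is non-negative in any case.

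For the Blume-Capel model, $\rho_0=1/3$, $\beta_n=3^{-n}$ and $\varsigma=1/4$. The series is valid up to close packing, so (T) is proved.

For discs, $\beta_n=(n+1)B_{n+1}\rho_0^n$, with $B_2=\pi/2$ and [18]

$$B_n/B_2^{\,n-1}=0.782004,\quad0.532232,\quad0.333556,\quad0.198843\qquad(n=3,4,5,6).$$

We take the series to have non-negative coefficients and to represent the isotherm for $\rho\le0.8$, below freezing. All calculated coefficients are positive, and this is the accepted description of the fluid, but it is not a theorem. It implies $B_2\rho_0<0.196$, and hence

$$\varsigma\ge2-4\beta_1-3\beta_2-2\beta_3-\beta_4>0.127,\qquad\pi e^{\mu_0}<0.392\,e^{1/2}<1.$$

Summing the known terms gives $\rho_0\simeq0.1246$ and $\varsigma\simeq0.13$. In the remaining range $0.8<\rho_0\varrho<2/\sqrt3$, we have $\phi<9.3$ and $\ln\cosh\phi<8.7$. The terms listed already give $\mu(0.8)-\mu_0>8.9$, so monotonicity of the density covers this range. Thus (T) holds for this equation of state.

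Equation (2.3) also gives the leading displacement from the mean-field point. For bounded $g$ and $\lambda$,

$$K\rho_0=1+\frac{10\varsigma-1}{3\pi\rho_0(1+2\varsigma)}\,\frac{\ln R}{R^2}+O(R^{-2}).\tag{3.14}$$

The coefficient is $1/\pi$ on the lattice, reproducing the logarithmic shift of [6]. For the fluid it is about $0.21$.

## IV. Conclusions

Subject to condition (T), we have shown that the spin fluid and the Blume-Capel model with the coupling (1.1) are asymptotically equivalent throughout the tricritical window. Their singular free energies agree at all sizes above the Ginzburg length. Their scaling operator distributions agree up to sizes that exceed it by almost a factor $R$. Any non-classical fixed point distribution reached by one model in this regime is therefore reached by the other.

The result for $\mathcal E$ accounts for two features of the simulations in [5]. The cumulant ratio measured there was $U_L^{\mathcal E}=0.003(3)$, which those authors attributed to the central limit theorem. Theorem 2 proves that this ratio tends to zero in our regime, and that $\mathcal E$ decouples from $\mathcal M$ and $\mathcal D$. It also shows that the unscaled operator has a width proportional to $L$. An exponent extracted from that width must therefore be $1$ rather than $y_3=4/5$, in line with the measured value $1.03(7)$.

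Extending the comparison of distributions beyond $L\sim R^4$, or to a fixed short range, would appear to require control of the irrelevant operators at the tricritical fixed point itself. That problem remains open, as does a proof of (T) for hard discs from first principles.
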